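\documentclass[12pt]{article}
\usepackage[totalwidth=460truept,totalheight=585truept]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\PV}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\f}{\mathrm{f}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE \textbf{Threshold Decomposition of Arbitrary Diagrams}}

\vskip.5truecm

{\LARGE \textbf{and Classification of the Fakeon Prescriptions}}

\vskip1truecm

\textbf{Abstract}
\end{center}

We derive an explicit threshold decomposition, with rational coefficients, for every Feynman diagram. It gives the spectral optical identities and a unitary, Lorentz invariant and factorizing fakeon projection to all orders. We then determine all the proper decompositions. Contrary to what has been stated in the literature, there are infinitely many: they depend on one real parameter for each prime oriented diagram whose thresholds admit an odd ear decomposition. The parameters drop out of the diagrams with at most four vertices and of the planar diagrams with all the vertices on the boundary. They first appear at two loops, where they change the amplitudes with fakeons on an open set of momenta. At one loop we give closed formulas for polygons with any number of legs and any choice of fakeons.

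\section{Introduction}

Perturbative unitarity is usually established by means of the cutting equations \cite{cutting}. Anselmi refined them in ref. \cite{A21}. He split the skeleton of a diagram, which is its integral on the loop energies, into a part made of principal values and parts supported on thresholds, and found a separate optical identity for each threshold. A particle is made purely virtual, or a fakeon \cite{A18}, by deleting the thresholds that put it on shell. In this formulation, the threshold decomposition defines the amplitudes of a theory with fakeons.

Explicit results are available for the one-loop diagrams up to the hexagon, the two-loop box with diagonal, and the diagrams obtained from these by taking products or replacing legs with stacks of legs \cite{A21,A22}. Melis and Piva computed the loop integrals up to the box \cite{MP}. For a general diagram, ref. \cite{A21} outlines an induction and states that the proper decomposition exists and is unique. Ref. \cite{A22} describes the most general unitary reduction of the $S$ matrix, fixes it in examples by requiring factorization, and conjectures that the decompositions of the smaller diagrams always determine those of the bigger ones. To our knowledge, neither a general formula nor a proof of uniqueness has been given.

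In this paper we solve the problem for all diagrams. First, we construct a proper decomposition by means of an explicit recursion. We show that it satisfies the spectral optical identities, and that its fakeon projection obeys cutting equations where both sides of the cut are projected diagrams. Each projected diagram is a finite rational combination of ordinary covariant diagrams with some legs on shell.

Second, we find every other proper decomposition. Uniqueness holds in a class of diagrams that contains all the examples just listed, and fails in a two-loop diagram with five vertices. The free parameters are identified by a finite test on the linear relations among the thresholds. Unitarity, Lorentz invariance and factorization hold for all their values.

Third, we solve the recursion in closed form at one loop, for any number of legs.

We use several known tools. The description of skeletons as Fourier transforms of cones, and the recursion on which ours is modeled, are due to Capatti \cite{Cap}; see \cite{causal} for related representations with physical denominators only. Those formulas hold with the $i\epsilon$ prescription. Our task is to control them when the denominators become principal values, in which case equivalent representations cease to be equivalent. The composition law of section \ref{decsec} comes from the Hopf algebras of graph contractions \cite{CEM}, which have recently been applied to the logarithm of the $S$ matrix \cite{Magnus}. Odd ear decompositions were introduced for graphs by Lov\'asz and studied for matroids by B. and C. Szegedy \cite{ears}.

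The paper is organized as follows. Section \ref{defs} contains the definitions and the statements. In section \ref{exist} we decompose an arbitrary diagram. In section \ref{optical} we derive the spectral optical identities and the properties of the fakeon projection. Sections \ref{polygons} and \ref{crossed} deal with the polygons and the first ambiguous diagram. In section \ref{classif} we classify the decompositions. In section \ref{numer} we include numerators, and in section \ref{concl} we conclude.

\section{Definitions and strategy}
\label{defs}

We consider connected diagrams $G$ with $n$ vertices. Tadpole legs are overall factors and are omitted. The value of a disconnected diagram is the product of the values of its components. As in \cite{A21}, each vertex carries an independent external momentum, and the frequencies $\omega_l$ of the internal legs are independent positive variables. All the identities hold in the sense of distributions.

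\subsection{Skeletons}

Each vertex is equal to $-i$. The propagator and the cut propagator, multiplied by $2\omega$, are
\begin{equation}
\frac{i}{e-\omega+i\epsilon}-\frac{i}{e+\omega-i\epsilon},\qquad 2\pi\delta(e-\omega).
\end{equation}
They are the Fourier transforms of $\mathrm{e}^{-i\omega|t|}$ and $\mathrm{e}^{-i\omega t}$. The skeleton $G^s$ is therefore the Fourier transform of
\begin{equation}
G^s(t)=(-i)^n\prod_{l=uv}\mathrm{e}^{-i\omega_l|t_u-t_v|}.
\end{equation}
Here $t$ belongs to the space $T\simeq\mathbb{R}^{n-1}$ of vertex times modulo a common translation. The transform of a function $f$ is $\hat f(E)=\int\mathrm{d}^{n-1}t\,\mathrm{e}^{iE\cdot t}f(t)$, where one time is set to zero, $E_v$ is the external energy leaving the vertex $v$, and $\sum_vE_v=0$.

An \emph{oriented diagram} $\Gamma$ is a connected diagram with an arrow on each leg and no directed cycles. The duration of the leg $l:u\to v$ is $\tau_l=t_v-t_u$. Let $C_\Gamma\subset T$ be the cone where all the durations are nonnegative, and $\theta_\Gamma$ its characteristic function. Generic times select exactly one orientation, so
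\begin{equation}
G^s=(-i)^n\sum_\Gamma W_\Gamma\,\theta_\Gamma,\qquad W_\Gamma=\prod_l\mathrm{e}^{-i\omega_l\tau_l},
\label{skel}
\end{equation}
where $\Gamma$ runs over the acyclic orientations of $G$. The transform of $W_\Gamma f$ is $\hat f(x)$, with
\begin{equation}
x_v=E_v-\sum_{l\text{ entering }v}\omega_l+\sum_{l\text{ leaving }v}\omega_l .
\end{equation}
For generic $t$ the $W_\Gamma$ are different exponential functions of the frequencies. Hence they are linearly independent, and an identity among sums like (\ref{skel}) holds for each orientation separately.

\subsection{Thresholds}
\label{thr}

Divide the vertices of $\Gamma$ into blocks $B$ such that the subdiagrams $\Gamma_B$ they induce are connected. The legs that join different blocks are said to be cut. Call the partition $\sigma$, and let $\Gamma/\sigma$ be the diagram obtained by shrinking each $\Gamma_B$ to a point. We say that $\sigma$ is a \emph{threshold} if $\Gamma/\sigma$ has no directed cycles. Its level $\ell(\sigma)$ is the number of blocks minus one. The threshold of level 0 cuts no legs, while the top threshold, of level $n-1$, cuts all of them. We write $\sigma\leqslant\rho$ if the legs cut by $\sigma$ are also cut by $\rho$.

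The thresholds of level 1 are called single thresholds. They form a set $R_\Gamma$ with $\nu_\Gamma$ elements. We identify $r\in R_\Gamma$ with the vector of $T$ that gives duration 1 to the cut legs and 0 to the others. If $S$ is the block entered by the cut legs,
\begin{equation}
x_r\equiv x\cdot r=\sum_{v\in S}E_v-\sum_{l\text{ cut}}\omega_l
\end{equation}
is a physical denominator. We reserve the letter $\phi$ for the thresholds of level $n-2$. Each of them merges two adjacent vertices, and $\tau_\phi$ denotes the duration of the legs between the two.

Let $X_\sigma\subset T$ be the subspace of times that are constant on each block of $\sigma$. We need three standard facts (compare \cite{Stanley}).

a) The faces of $C_\Gamma$ are the cones $C_\Gamma\cap X_\sigma=C_{\Gamma/\sigma}$, and $\leqslant$ is their inclusion. In particular, the extreme rays are generated by the single thresholds, the facets correspond to the thresholds $\phi$, and $R_{\Gamma/\sigma}=\{r\in R_\Gamma: r\leqslant\sigma\}$.

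b) The characteristic function of $C_\Gamma+X_\sigma$ is, with $\theta(0)=1$,
\begin{equation}
\theta_\sigma\equiv\prod_{B\in\sigma}\theta_{\Gamma_B}=\prod_{\phi\geqslant\sigma}\theta(\tau_\phi).
\label{tangent}
\end{equation}

c) Given $\sigma$ and $\rho$, there is a threshold $\sigma\vee\rho$ that cuts exactly the legs cut by at least one of them.

To prove a), take a point in the relative interior of a face. The legs of zero duration define connected blocks. Time increases strictly along the other legs, so the quotient has no directed cycles. Conversely, a threshold $\sigma$ admits a point $t_\sigma\in X_\sigma$ where all the cut legs have positive durations. To prove b), describe $C_\Gamma$ by the inequalities of all the legs, or by those of the facets. Adding a large multiple of $t_\sigma$ fulfills every inequality that is strict at $t_\sigma$, while the others are invariant under $X_\sigma$. To prove c), consider $t_\sigma+t_\rho$.

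A threshold $\sigma$ of an unoriented diagram $G$ is a partition into connected blocks together with an acyclic orientation of $G/\sigma$. We denote the product of its cut propagators $\mathrm{e}^{-i\omega_l\tau_l}$ by $W_\sigma$.

\subsection{Proper decompositions}
\label{decsec}

A \emph{weight} is a real function of oriented diagrams that equals 1 on the single vertex and is invariant under isomorphisms and under the reversal of all the arrows. The threshold decomposition with weight $c$ is
\begin{equation}
G^s=\sum_\sigma c(G/\sigma)\,W_\sigma\prod_{B\in\sigma}\V(G_B).
\label{dec}
\end{equation}
The term of level 0 is $\V(G)$, so this formula defines the \emph{purely virtual part} $\V(G)$ recursively. In energy space, a term of level $\ell$ is a product of $\ell$ delta functions, which conserve the energy of each block with the cut legs on shell, and of the purely virtual parts of the blocks. The \emph{fakeon projection} $G^s_\f$ is the sum (\ref{dec}) restricted to the thresholds that cut no fakeon leg.

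For a weight $w$ and families $f_\Gamma$, $H(G)$ of numbers or functions, define
\begin{equation}
(w\circ f)_\Gamma=\sum_\sigma w(\Gamma/\sigma)\prod_{B\in\sigma}f_{\Gamma_B},\qquad
(w\circ H)(G)=\sum_\sigma w(G/\sigma)W_\sigma\prod_{B\in\sigma}H(G_B).
\label{circ}
\end{equation}
Choosing a threshold $\sigma$ and then a threshold inside each block is equivalent to choosing a finer threshold $\rho$ and then a threshold of $\Gamma/\rho$. Indeed, a directed cycle of $\Gamma/\rho$ would have to lie within one block of $\sigma$. Thus $\circ$ is associative. For $n>1$ we have $(w\circ w')(\Gamma)=w(\Gamma)+w'(\Gamma)$ plus terms that involve smaller diagrams, so the weights form a group. Its identity vanishes for $n>1$. Formula (\ref{dec}) reads $G^s=c\circ\V$. If $a$ is the inverse of $c$, we get
\begin{equation}
\V(G)=(-i)^n\sum_\Gamma W_\Gamma\,p_\Gamma,\qquad p_\Gamma=(a\circ\theta)_\Gamma=\sum_\sigma a(\Gamma/\sigma)\,\theta_\sigma .
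\label{pdef}
\end{equation}
The top threshold contributes the constant $a(\Gamma)$ to $p_\Gamma$. Hence different weights give different purely virtual parts.

We call the decomposition \emph{proper} if every $\hat p_\Gamma$ is a linear combination of the distributions
\begin{equation}
\prod_{r\in Y}\PV\frac{1}{x_r},\qquad Y\subset R_\Gamma\text{ a basis of }T,
\label{proper}
\end{equation}
where $\PV$ is the Cauchy principal value. Since $\hat p_\Gamma=\hat\theta_\Gamma$ away from the thresholds, this means that the level 0 is obtained by writing the skeleton with physical denominators only, and turning them into principal values.

Formulas (\ref{dec}) and (\ref{proper}) are our precise version of the two requirements of \cite{A21}, that the thresholds be diagrammatic and physical. The decompositions worked out there have this form. A looser definition would affect neither the existence nor the lack of uniqueness proved below.

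We write $\Gamma=\Gamma_1\cdot\Gamma_2$ if $\Gamma$ is the union of two subdiagrams that share exactly one vertex. Following \cite{A22}, a diagram with $n>1$ is \emph{prime} if it is not a product of smaller diagrams. A weight \emph{factorizes} if $w(\Gamma_1\cdot\Gamma_2)=w(\Gamma_1)w(\Gamma_2)$. We have $C_{\Gamma_1\cdot\Gamma_2}=C_{\Gamma_1}\times C_{\Gamma_2}$, so the thresholds of a product are the pairs of thresholds of its factors. It follows that $w\circ f$ factorizes if $w$ and $f$ do. Conversely, let $f$ equal 1 on the single vertex. If $f$ and $w\circ f$ factorize, so does $w$: use induction on $n$ and compare the top terms. In particular, the factorizing weights form a subgroup.

\subsection{Identities for principal values}

Let $y_1,\ldots,y_m$ be independent variables and $y_0=-y_1-\cdots-y_m$. Then
\begin{equation}
\sum_{j=0}^m\ \prod_{k\neq j}\PV\frac{1}{y_k}=\pi^m\cos\left(\frac{m\pi}{2}\right)\prod_{k=1}^m\delta(y_k).
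\label{PB}
\end{equation}
The case $m=2$ is the Poincar\'e-Bertrand formula. The general form appears in \cite{A21}, where the constant is given for odd $m$ and for $m=2,4$. For a short proof, note that $\prod_{k\neq j}\PV(i/y_k)$ is the transform of $2^{-m}\prod_{k\neq j}\sgn(t_k-t_j)$. When $t_j$ runs from the latest to the earliest of the $m+1$ times, the product of signs alternates, starting from $+1$. The sum is thus the constant $2^{-m}$ for even $m$, and zero for odd $m$. Transforming back gives (\ref{PB}).

\subsection{Strategy}

We are going to prove the following statements.

I. There is a proper, factorizing decomposition. Its inverse weight $a_0$ is rational and given by formula (\ref{aexpl}).

II. Every proper decomposition satisfies the spectral optical identities (\ref{spectral}). For every choice of fakeon legs, its projection obeys the cutting equations (\ref{cutf}), is Lorentz invariant, and agrees with the Feynman diagram below the fakeon thresholds.

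III. The proper, factorizing decompositions are exactly those with $a=b\circ a_0$, where $b$ is a factorizing weight that takes arbitrary values on the \emph{critical} prime oriented diagrams, defined in section \ref{classif}, and vanishes on the other prime ones.

IV. The decomposition of $G$ does not depend on $b$ if each prime factor of $G$ has at most four vertices or is outerplanar. It does depend on $b$ for every other prime two-loop diagram. There are infinitely many critical prime diagrams at two loops.

A diagram is outerplanar if it can be drawn in a disk without crossings, with all its vertices on the boundary.

\section{Arbitrary diagrams}
\label{exist}

In this section we prove statement I. Fix a single threshold $r$. If $\phi\ngeqslant r$, then $\tau_\phi(r)=1$, and we can write $t=t'+\tau_\phi r$ with $t'\in X_\phi$. This change of variables has unit Jacobian. Capatti's recursion \cite{Cap} reads
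\begin{equation}
\hat\theta_\Gamma=\frac{i}{x_r+i\epsilon}\sum_{\phi\ngeqslant r}\hat\theta_{\Gamma/\phi},
\label{cap}
\end{equation}
where the variables $x_v$ of the merged vertices are added. The result is the same for all $r$. With principal values it need not be, so we average over $r$. We set $p^0=1$ for the single vertex and
\begin{equation}
\hat p^{\,0}_\Gamma=\frac{1}{\nu_\Gamma}\sum_{r\in R_\Gamma}\PV\frac{i}{x_r}\sum_{\phi\ngeqslant r}\hat p^{\,0}_{\Gamma/\phi}.
\label{prec}
\end{equation}
Since $R_{\Gamma/\phi}\subset R_\Gamma\cap X_\phi$ and $r\notin X_\phi$, this is a combination of the products (\ref{proper}). What needs proof is that the rest of the skeleton has the diagrammatic form (\ref{dec}). We claim that
\begin{equation}
p^0=a_0\circ\theta,\qquad\text{where}\qquad
a_0(\Gamma)=-\frac{1}{2\nu_\Gamma}\sum_{r\in R_\Gamma}\ \sum_{\substack{\sigma\ngeqslant r\\ \sigma\vee r=\text{top}}}a_0(\Gamma/\sigma)\quad (n>1).
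\label{arec}
\end{equation}

We proceed by induction on $n$. In terms of times, formula (\ref{prec}) is
\begin{equation}
p^0_\Gamma(t)=\frac{1}{\nu_\Gamma}\sum_r\sum_{\phi\ngeqslant r}\frac{\sgn(\tau_\phi)}{2}\,p^0_{\Gamma/\phi}(t-\tau_\phi r).
\label{ptime}
\end{equation}
The inductive assumption gives $p^0_{\Gamma/\phi}=\sum_{\sigma\leqslant\phi}a_0(\Gamma/\sigma)\theta_\sigma$ on $X_\phi$. We insert it and sum over $\phi$ at fixed $\sigma\ngeqslant r$, by means of the identity
\begin{equation}
\sum_{\phi\geqslant\sigma,\ \phi\ngeqslant r}\frac{\sgn(\tau_\phi)}{2}\,\theta_\sigma(t-\tau_\phi r)=\theta_\sigma(t)-\frac12\,\theta_{\sigma\vee r}(t),
\label{key}
\end{equation}
which holds for generic $t$. To prove (\ref{key}), write $\theta_\sigma$ as the product of $\theta(\tau_{\phi'})$ over $\phi'\geqslant\sigma$, as in (\ref{tangent}). The factors with $\phi'\geqslant r$ are unaffected by the shift, and their product is $\theta_{\sigma\vee r}$. There is at least one other factor, because a face is the intersection of the facets that contain it. These other factors become $\theta(\tau_{\phi'}-\tau_\phi)$, and select the term of the sum with the smallest $\tau_\phi$. The left-hand side of (\ref{key}) is then
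\begin{equation}
\theta_{\sigma\vee r}\,\frac{\sgn(\min_\phi\tau_\phi)}{2}=\theta_{\sigma\vee r}\Big[\prod_{\phi\geqslant\sigma,\ \phi\ngeqslant r}\theta(\tau_\phi)-\frac12\Big],
\end{equation}
which is the right-hand side. Thus
\begin{equation}
p^0_\Gamma=\frac{1}{\nu_\Gamma}\sum_r\sum_{\sigma\ngeqslant r}a_0(\Gamma/\sigma)\Big(\theta_\sigma-\frac12\theta_{\sigma\vee r}\Big).
\label{step}
\end{equation}

Now collect the terms proportional to $\theta_\rho$, for a given threshold $\rho$. The first term in the parentheses contributes $a_0(\Gamma/\rho)$ once for each $r\nleqslant\rho$, that is, $\nu_\Gamma-\nu_{\Gamma/\rho}$ times. The second contributes
\begin{equation}
-\frac12\sum_{r\leqslant\rho}\ \sum_{\sigma\ngeqslant r,\ \sigma\vee r=\rho}a_0(\Gamma/\sigma)=\nu_{\Gamma/\rho}\,a_0(\Gamma/\rho),
\end{equation}
by the definition of $a_0(\Gamma/\rho)$; both sides vanish if $\rho$ has level 0. The total, divided by $\nu_\Gamma$, is $a_0(\Gamma/\rho)$. This proves (\ref{arec}).

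Iterating the recursion for $a_0$, we obtain
\begin{equation}
a_0(\Gamma)=\sum_{k=1}^{n-1}\Big(-\frac12\Big)^k\sum_{r_1,\ldots,r_k}\frac{1}{\nu(U_1)\cdots\nu(U_k)}.
\label{aexpl}
\end{equation}
Here $U_j$ is the set of legs cut by at least one of $r_1,\ldots,r_j$, and $\nu(U)$ is the number of single thresholds whose cut legs belong to $U$. The inner sum is over the sequences for which the $U_j$ increase strictly and $U_k$ contains all the legs. The function $a_0$ is invariant under isomorphisms and reversal, so it is a weight. The coefficients of (\ref{dec}) are the values of its inverse:
\begin{equation}
c_0(\Gamma)=-\sum_{\ell(\sigma)\geqslant1}a_0(\Gamma/\sigma)\prod_{B\in\sigma}c_0(\Gamma_B)\qquad(n>1).
\label{crec}
\end{equation}

Finally, let $\Gamma=\Gamma_1\cdot\Gamma_2$. Then $R_\Gamma$ is the disjoint union of $R_{\Gamma_1}$ and $R_{\Gamma_2}$. By induction, the terms of (\ref{ptime}) with $r\in R_{\Gamma_j}$ add up to $(\nu_{\Gamma_j}/\nu_\Gamma)p^0_{\Gamma_1}p^0_{\Gamma_2}$. Hence $p^0$ factorizes, and so do $a_0$ and $c_0$.

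\section{Spectral optical identities}
\label{optical}

In this section we prove statement II. Let $c$ be the weight of any proper decomposition. A bar denotes the complex conjugate of a function of the times.

The products (\ref{proper}) have $n-1$ odd factors, so $p_\Gamma(-t)=(-1)^{n-1}p_\Gamma(t)$. Let $\Gamma^*$ be the reversed diagram. We have $\bar W_\Gamma=W_{\Gamma^*}$ and, by (\ref{pdef}), $p_{\Gamma^*}(t)=p_\Gamma(-t)$. Since $p_\Gamma$ is real, we find
\begin{equation}
\bar\V(G)=-\V(G),\qquad \bar G^s=c\circ(-\V).
\label{imag}
\end{equation}

The ordinary cutting equation is
\begin{equation}
\sum_S\bar G^s_S\,W_S\,G^s_{S'}=0.
\label{cut}
\end{equation}
Here $S$ is any set of vertices, called marked, $S'$ is its complement, and $W_S$ is the product of the cut propagators directed from $S'$ to $S$. The empty diagram is equal to 1. Equation (\ref{cut}) is Veltman's largest time equation \cite{cutting}: marking the latest vertex changes the sign of a term and leaves all its propagators unchanged.

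Insert (\ref{dec}) and (\ref{imag}) into (\ref{cut}). The thresholds of the components of the two sides combine with the cut into a threshold $\sigma$ of $G$. Conversely, $\sigma$ arises once for each set of vertices of $G/\sigma$ that is \emph{closed}, meaning that no arrow leaves it. The left-hand side of (\ref{cut}) becomes
\begin{equation}
\sum_\sigma u(G/\sigma)W_\sigma\prod_{B\in\sigma}\V(G_B),\qquad
u(\Gamma)\equiv\sum_{S\text{ closed}}(-1)^{|S|}c(\Gamma_S)\,c(\Gamma_{S'}),
\label{rows}
\end{equation}
where $c$ is multiplicative on connected components. The spectral optical identities state that each term of the first sum vanishes:
\begin{equation}
u(\Gamma)=0\qquad\text{for every oriented diagram }\Gamma.
\label{spectral}
\end{equation}
For one vertex, $u=1-1=0$. If (\ref{spectral}) holds with fewer than $n$ vertices, only the top thresholds survive in (\ref{rows}), and (\ref{cut}) gives $\sum_\Gamma u(\Gamma)W_\Gamma=0$. The independence of the $W_\Gamma$ completes the induction. In the language of \cite{ABS}, $c$ is an odd character.

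\subsection{Fakeons}

Declare any set of legs to be fakeons, and repeat the expansion with projected diagrams and with cuts that cross physical legs only. The combined threshold $\sigma$ cuts no fakeon if and only if the same is true of the cut and of the thresholds of the two sides. We thus obtain (\ref{rows}), restricted to such $\sigma$. By (\ref{spectral}),
\begin{equation}
\sum_{S\text{ cutting no fakeon}}\overline{(G_S)^s_\f}\ W_S\ (G_{S'})^s_\f=0.
\label{cutf}
\end{equation}
This is the optical theorem on the physical subspace, diagram by diagram.

To express the projection by means of Feynman diagrams, insert $\V=a\circ G^s$ into its definition:
\begin{equation}
G^s_\f=\sum_\sigma w(G/\sigma)\,W_\sigma\prod_{B\in\sigma}G^s_B,\qquad
w(\Gamma)=\sum_{\rho\text{ cutting no fakeon}}c(\Gamma/\rho)\prod_{B\in\rho}a(\Gamma_B).
\label{cov}
\end{equation}
Divide by $2\omega_l$ for each leg and integrate on the space components of the loop momenta, in dimensional regularization as in \cite{A21}. Each term becomes a loop integral with $2\pi\theta(q^0)\delta(q^2-m^2)$ on the cut legs and Feynman propagators on the others. Its coefficient is a pure number, so the result is Lorentz invariant.

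If $\Gamma$ has no fakeons and $n>1$, then $w(\Gamma)=(c\circ a)(\Gamma)=0$. Every term of $G^s_\f-G^s$ therefore cuts a fakeon leg. That leg is also cut by some $r\leqslant\sigma$, since $t_\sigma$ is a positive combination of such $r$. The term is supported on $x_r=0$, so it vanishes below the fakeon thresholds. This completes the proof of II.

Two more properties follow from (\ref{cov}). If $c$ factorizes, so does $w$, and the projection of a product diagram is the product of the projections, with the common vertex counted once. Moreover, the projection commutes with the cancellation of a propagator by a factor $q_l^2-m_l^2$. This factor kills the terms where $l$ is cut. The remaining thresholds are those of the diagram where $l$ is shrunk, and they have the same quotients $G/\sigma$.

\section{Polygons}
\label{polygons}

Consider the one-loop diagram $G_N$ with $N$ legs, where the energy $k^0-e_j$ flows in the $j$th leg along the loop. We use the notation of \cite{A21}:
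\begin{align}
\PV^{jk}&=\PV\frac{1}{e_j-e_k-\omega_j-\omega_k},\qquad\Delta^{jk}=\pi\delta(e_j-e_k-\omega_j-\omega_k),\notag\\
\mathcal{Q}^{jk}&=\PV^{jk}-\PV\frac{1}{e_j-e_k-\omega_j+\omega_k}.
\end{align}
An acyclic orientation has $\alpha\geqslant1$ arrows against the loop and $\beta\geqslant1$ arrows along it. A threshold of positive level cuts a nonempty subset of each group, and its quotient is again a polygon. By induction, $a_0$ depends only on $\alpha$ and $\beta$, and all the $r$ contribute equally to (\ref{arec}). The thresholds $\sigma$ appearing there leave uncut one or both of the legs of $r$, and cut all the others. Thus
\begin{equation}
a_{\alpha\beta}=-\frac12\left(a_{\alpha-1,\beta}+a_{\alpha,\beta-1}+a_{\alpha-1,\beta-1}\right),
\end{equation}
with $a_{00}=1$ and $a_{\alpha0}=a_{0\beta}=0$ for $\alpha,\beta\geqslant1$. The generating function is
\begin{equation}
\mathcal{A}(x,y)\equiv\sum_{\alpha,\beta\geqslant1}a_{\alpha\beta}(2x)^\alpha(2y)^\beta=-\frac{2xy}{(1+x)(1+y)+xy}.
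\end{equation}
Expanding in powers of $xy/[(1+x)(1+y)]$, we get
\begin{equation}
a_{\alpha\beta}=\Big(-\frac12\Big)^{\alpha+\beta-1}h_{\alpha\beta},\qquad
h_{\alpha\beta}=\sum_{k\geqslant0}(-1)^k\binom{\alpha-1}{k}\binom{\beta-1}{k}.
\end{equation}

The blocks in (\ref{crec}) are open chains. By factorization, each leg of a chain contributes a factor $1/2$ to $c_0$ and a factor $-1/2$ to $a_0$. Therefore
\begin{equation}
c_{\alpha\beta}=-\sum_{j,k\geqslant1}\binom{\alpha}{j}\binom{\beta}{k}\,2^{j+k-\alpha-\beta}a_{jk},
\end{equation}
which is equivalent to
\begin{equation}
\sum_{\alpha,\beta\geqslant1}c_{\alpha\beta}(2x)^\alpha(2y)^\beta=-\frac{\mathcal{A}\big(\frac{x}{1-x},\frac{y}{1-y}\big)}{(1-x)(1-y)}=\frac{2xy}{(1-x)(1-y)(1+xy)}.
\end{equation}
We conclude that $c_{\alpha\beta}=2^{1-\alpha-\beta}$ if $\min(\alpha,\beta)$ is odd, and $c_{\alpha\beta}=0$ if it is even.

\subsection{Formulas}

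For disjoint nonempty sets of legs $J$ and $K$, pick $j_0\in J$ and $k_0\in K$, and define
\begin{equation}
\Delta^{J|K}=\prod_{k\in K}\Delta^{j_0k}\prod_{j\in J\setminus\{j_0\}}\Delta^{jk_0}.
\end{equation}
The integral on $k^0$ of the cut propagators, with $J$ directed against the loop and $K$ along it, is $2^{|J|+|K|-1}\Delta^{J|K}$. An uncut leg $l$ gives $i\mathcal{Q}^{j_0l}$. The decomposition of the polygon is then
\begin{equation}
G^s_N=-i\PV_N+\sum_{\substack{J,K\\ \min(|J|,|K|)\text{ odd}}}(-i)^{|J|+|K|}\,\Delta^{J|K}\prod_{l\notin J\cup K}\mathcal{Q}^{j_0l}.
\label{Ngon}
\end{equation}

Since all the $r$ contribute equally to (\ref{arec}), for the polygon and its quotients, they also contribute equally to (\ref{step}). We may thus use a single $r$ at each step of (\ref{prec}). Choosing the first leg of each group gives
\begin{equation}
\PV_N=\sum_{J\cup K=\{1,\ldots,N\}}\ \sum_\gamma\ \prod_{(j,k)\in\gamma}\PV^{jk}.
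\end{equation}
Here $\gamma$ is a path in $J\times K$ that goes from the pair of first elements to the pair of last elements, advancing one entry by one place at each step.

For $N=2,3,4$, formula (\ref{Ngon}) reproduces the results of \cite{A21}, including the absence of triple thresholds with $|J|=|K|=2$ in the box.

\subsection{Fakeons}

The projection restricts $J$ and $K$ in (\ref{Ngon}) to the physical legs. We can also compute the coefficients $w$ of (\ref{cov}). Suppose that $\alpha'$ of the $\alpha$ legs and $\beta'$ of the $\beta$ legs are physical. The threshold $\rho$ of level 0 gives $a_{\alpha\beta}$. If $\alpha'\beta'=0$, there are no others. Otherwise, the others are the positive-level thresholds of the polygon $(\alpha',\beta')$, with an extra factor $-1/2$ for each fakeon. Without those factors they add up to $-a_{\alpha'\beta'}$, because $c_0$ is the inverse of $a_0$. Setting $h_{\alpha'\beta'}=0$ for $\alpha'\beta'=0$, we obtain
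\begin{equation}
(G_N)_\f=G_N+\sum_{J,K}\Big(-\frac12\Big)^{|J|+|K|-1}\big(h_{|J|,|K|}-h_{|J'|,|K'|}\big)\,G_N^{J|K}.
\end{equation}
Here $J'$ and $K'$ are the sets of physical legs in $J$ and $K$, and $G_N^{J|K}$ is the ordinary loop integral with the legs of $J$ and $K$ cut, in the directions specified above.

\section{Crossed two-loop diagram}
\label{crossed}

Let $G_\times$ be the diagram with five vertices where each of the vertices $1,2$ is joined by a leg to each of the vertices $3,4,5$. Let $\Gamma_\times$ be the orientation from the first group to the second. It has five single thresholds, with denominators
\begin{equation}
y_k=E_k-\omega_{1k}-\omega_{2k}\quad(k=3,4,5),\qquad z_j=-E_j-\omega_{j3}-\omega_{j4}-\omega_{j5}\quad(j=1,2).
\end{equation}
The only linear relation among them is
\begin{equation}
y_3+y_4+y_5=z_1+z_2 .
\label{five}
\end{equation}
Shrinking the leg $jk$ leaves the three single thresholds other than $z_j$ and $y_k$. Depending on whether we start from a $y$ or a $z$, formula (\ref{cap}) gives
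\begin{equation}
F_1=\frac{1}{y_3y_4y_5}\Big(\frac{1}{z_1}+\frac{1}{z_2}\Big)\qquad\text{or}\qquad
F_2=\frac{1}{z_1z_2}\Big(\frac{1}{y_3y_4}+\frac{1}{y_3y_5}+\frac{1}{y_4y_5}\Big).
\end{equation}
With $+i\epsilon$ in each denominator, both are equal to $\hat\theta_{\Gamma_\times}$. Both contain only physical thresholds and have all the symmetries of $\Gamma_\times$. However, formula (\ref{PB}) with $m=4$ gives
\begin{equation}
\PV F_2-\PV F_1=\pi^4\delta^{(4)},\qquad\delta^{(4)}\equiv\delta(y_3)\delta(y_4)\delta(y_5)\delta(z_1).
\label{diff}
\end{equation}
The uniqueness argument in section 8 of \cite{A21} rests on the absence of identities among products of an even number of physical denominators. That is correct at one loop, but here $F_1=F_2$ is such an identity.

The recursion (\ref{prec}) gives $\hat p^{\,0}_{\Gamma_\times}=(3\PV F_1+2\PV F_2)/5$. Hence $\PV F_1$ and $\PV F_2$ are the transforms of $p^0_{\Gamma_\times}+\lambda$, with $\lambda=-1/40$ and $\lambda=3/80$, respectively. The constant $\lambda$ is compensated in (\ref{dec}) by the shift $c(\Gamma_\times)\to c(\Gamma_\times)-\lambda$, and similarly for the reversed orientation. So both choices lead to decompositions of diagrammatic form. By statement III, proved in the next section, every real $\lambda$ extends to a proper, factorizing decomposition of all diagrams.

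These decompositions agree on all the smaller diagrams. The difference (\ref{diff}) also disappears when the frequency of a leg, or the energy flowing through it, tends to infinity with the other variables bounded. Thus factorization and those limits, which are used in \cite{A22} to ascend from smaller to bigger diagrams, do not fix $\lambda$.

\subsection{Fakeons}

If at least one leg of $G_\times$ is a fakeon, the projection removes the top thresholds, and $\lambda$ is no longer compensated. In $D$ spacetime dimensions the projected diagram changes by
\begin{equation}
-i\lambda\int\frac{\mathrm{d}^Dq_{13}}{(2\pi)^D}\frac{\mathrm{d}^Dq_{14}}{(2\pi)^D}\prod_{j=1}^2\prod_{k=3}^5 2\pi\,\theta(q^0_{jk})\,\delta(q_{jk}^2-m_{jk}^2),
\label{effect}
\end{equation}
plus the term with reversed arrows, whose support is disjoint from that of (\ref{effect}). Here $q_{jk}$ is the momentum flowing from $j$ to $k$.

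For $D\geqslant3$ the integral is positive on an open set of external momenta. Indeed, it is the image of the positive measure on six mass shells under the map that computes the external momenta. It suffices to show that this map is generically a submersion. A covector that annihilates the image of its differential is a set of positions $\xi_v$, modulo translations, with $\xi_k-\xi_j$ parallel to $q_{jk}$. Then $\xi_1-\xi_2$ belongs to the three planes spanned by $q_{1k}$ and $q_{2k}$, which generically meet only at the origin. Hence $\xi_1=\xi_2$. Each $\xi_k-\xi_1$ is now parallel to both $q_{1k}$ and $q_{2k}$, so it vanishes too.

Different values of $\lambda$ therefore give different amplitudes, all of which obey statement II.

\section{Classification of the proper decompositions}
\label{classif}

In this section we prove statements III and IV. Fix $\Gamma$, and consider the subspaces $X\subset T$ spanned by single thresholds. A \emph{circuit} modulo $X$ is a subset $Z\subset R_\Gamma\setminus X$ that is linearly dependent modulo $X$ and minimal with this property. If $|Z|$ is odd, we call $X+\operatorname{span}Z$ an \emph{odd extension} of $X$. A subspace is \emph{accessible} if it is obtained from $0$ by a sequence, possibly empty, of odd extensions. We say that $\Gamma$ is \emph{critical} if $T$ is accessible. The sequence is the linear version of an odd ear decomposition \cite{ears}. For example, $\Gamma_\times$ is critical, by (\ref{five}).

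\subsection{Delta functions made of principal values}

Let $\delta_X$ be a product of delta functions that restricts $x$ to the annihilator $X^\perp$. Let $L_X$ be the span of the distributions
\begin{equation}
\delta_X\prod_{r\in Y}\PV\frac{1}{x_r},\qquad Y\subset R_\Gamma\text{ a basis of }T/X.
\end{equation}
Properness means $\hat p_\Gamma\in L_0$, while $L_T$ consists of the multiples of $\delta_T$. Near a generic point of $X^\perp$, an element of $L_X$ is $\delta_X$ times a rational function.

We need the top-degree part of the theorem of Orlik and Solomon \cite{OS}. Given finitely many nonzero linear forms that span the dual of a vector space, consider the fractions $\prod_{r\in Y}x_r^{-1}$, where $Y$ is a basis made of such forms. The theorem says that all the linear relations among these fractions are linear combinations of the relations
\begin{equation}
\Big(\sum_{j=0}^m\prod_{k\neq j}\frac{1}{y_k}\Big)\prod_{r\in Y'}\frac{1}{x_r}=0.
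\label{OS}
\end{equation}
Here $y_0,\ldots,y_m$ are the forms of a circuit, rescaled so that their sum vanishes, and $Y'$ completes any $m$ of them to a basis. The case $m=1$ identifies proportional forms.

Apply this to the nonzero restrictions of the $x_r$ to $X^\perp$. Multiply the left-hand side of (\ref{OS}) by $\delta_X$ and read the denominators as principal values. By (\ref{PB}), we get zero if the circuit is even. If it is odd, we get a nonzero multiple of a generator of $L_{X'}$, where $X'$ is the corresponding odd extension, and every generator of $L_{X'}$ arises in this way. This proves two facts:

i) if $X'$ is an odd extension of $X$, then $L_{X'}\subset L_X$;

ii) an element of $L_X$ whose rational function vanishes belongs to $\sum_{X'}L_{X'}$, where $X'$ runs over the odd extensions of $X$.

We now show that
\begin{equation}
\delta_T\in L_0\quad\Longleftrightarrow\quad\Gamma\text{ is critical}.
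\label{crit}
\end{equation}
If $\Gamma$ is critical, use i) repeatedly. Conversely, suppose that $\delta_T\in L_0$ and that $T$ is not accessible. We can write $\delta_T=\sum_Xf_X$, with $f_X\in L_X$ and $X$ accessible; initially only $X=0$ occurs. Take an $X$ of smallest dimension in the sum. Near a generic point of $X^\perp\neq0$, both $\delta_T$ and the other terms of the sum vanish. Hence the rational function of $f_X$ is zero. By ii), we can absorb $f_X$ into terms associated with bigger accessible subspaces. After finitely many steps no term is left, and we reach the contradiction $\delta_T=0$.

\subsection{General solution}

Every weight $a$ can be written uniquely as $b\circ a_0$. Then $p=b\circ p^0$, that is,
\begin{equation}
p_\Gamma=\sum_\sigma b(\Gamma/\sigma)\prod_{B\in\sigma}p^0_{\Gamma_B}.
\label{general}
\end{equation}
The transform of the term $\sigma$ belongs to $L_{X_\sigma}$. Indeed, that term is invariant under the translations by $X_\sigma$, which gives the factor $\delta_{X_\sigma}$. The remaining factor is a combination of products of principal values associated with the single thresholds of the blocks. By fact b) of section \ref{thr}, the image of $C_\Gamma$ in $T/X_\sigma$ is $\prod_BC_{\Gamma_B}$. This cone is generated by the images of $R_\Gamma$, so each single threshold of a block is proportional to one of those images.

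Suppose that $b$ vanishes on all the noncritical diagrams. If $b(\Gamma/\sigma)\neq0$, then $X_\sigma$ is accessible, because $R_{\Gamma/\sigma}\subset R_\Gamma$. By i), all the terms of (\ref{general}) have transforms in $L_0$, and the decomposition is proper.

Conversely, let the decomposition be proper, and suppose that $\Gamma$ is a noncritical diagram with $b(\Gamma)\neq0$ and the fewest vertices. By the argument just given, all the terms of (\ref{general}) other than the top one have transforms in $L_0$. So does their sum $p_\Gamma$ with the top one. The top term is the constant $b(\Gamma)$, hence $\delta_T\in L_0$, which contradicts (\ref{crit}). Thus the decomposition is proper if and only if $b$ is supported on the critical diagrams.

Since $a_0$ factorizes, $a$ factorizes if and only if $b$ does. For a product $\Gamma_1\cdot\Gamma_2$, the space $T$ is a direct sum and each single threshold lies in one summand. Every $X$ splits accordingly, and every circuit modulo $X$ lies in one summand. A product is therefore critical if and only if both factors are. The values of $b$ on the critical prime diagrams, taken up to isomorphism and reversal, can be chosen freely and determine all the others. This proves III.

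\subsection{Unambiguous diagrams}

A critical diagram with $n>1$ must have an odd circuit modulo $0$. Three distinct extreme rays of a pointed cone are linearly independent, so this circuit has at least five elements. This requires $n-1\geqslant4$. No diagram with two, three or four vertices is critical.

Next, let $\Gamma$ be prime and outerplanar, with $n\geqslant3$. Its outer boundary is a cycle through all the vertices. The two blocks of a single threshold are connected, so they are arcs of this cycle: otherwise, two disjoint paths would cross. The threshold thus cuts exactly two boundary legs, one clockwise and one counterclockwise. The durations of the boundary legs determine $t$. In these coordinates, the single thresholds are the incidence vectors of the edges of a bipartite graph, whose nodes are the clockwise and the counterclockwise boundary legs. Their circuits are the cycles of that graph, which have even lengths. Hence $\Gamma$ is not critical.

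The decomposition of $G$ involves $b$ only on the diagrams obtained from $G$ by taking connected subdiagrams and shrinking legs. These operations preserve the property that each prime factor is outerplanar or has at most four vertices. This proves the first part of IV. It covers the trees, the polygons and the ladders with any number of loops.

\subsection{Two loops}

A prime two-loop diagram consists of three chains that join two vertices. If one chain is a single leg, the diagram is outerplanar. Otherwise it has a threshold with quotient $\Gamma_\times$, whose coefficient $c_0(\Gamma_\times)-b(\Gamma_\times)$ is arbitrary.

Finally, take chains with $m$, $m$ and 2 legs, $m\geqslant2$, all directed from one end to the other. Here $\dim T=2m$. A single threshold $r_{j,k,l}$ cuts the $j$th, $k$th and $l$th legs of the three chains, respectively. Let $X_s$ be the span of those with $j,k\leqslant s$, which has dimension $2s$. The relation
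\begin{equation}
r_{2,1,1}+r_{1,2,1}+r_{1,1,2}=r_{2,2,2}+2\,r_{1,1,1}
\end{equation}
is a circuit with five elements, so $X_2$ is accessible. The relation
\begin{equation}
r_{s+1,1,1}+r_{1,s+1,1}-r_{s+1,s+1,1}=r_{1,1,1}
\end{equation}
is a circuit with three elements modulo $X_s$, so $X_{s+1}$ is an odd extension of $X_s$. Since $X_m=T$, all these diagrams are critical. This completes the proof of IV.

\section{Diagrams with nontrivial numerators}
\label{numer}

The weights do not depend on masses or momenta, so formula (\ref{cov}) also defines the projection in the presence of spins and derivative vertices. Let $H(G)$ be the regularized Feynman diagrams of a Hermitian Lagrangian, and $\bar H(G)$ those built with the conjugate rules. Now $W_\sigma$ includes the numerators of the cut propagators. We assume the ordinary cutting equations (\ref{cut}), which hold whatever the signs of the kinetic terms are.

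Take any proper weight $c$ and define $\V=a\circ H$. Since $a$ is real and invariant under reversal, the conjugate of $\V$ is $\bar\V=a\circ\bar H$. The cutting equations determine $\bar H$ from $H$, by induction on the number of vertices. By (\ref{rows}) and (\ref{spectral}), $c\circ(-\V)$ solves them. Hence $\bar H=c\circ(-\V)$ and $\bar\V=-\V$. This is the only property of $\V$ that we used to derive (\ref{cutf}), so the projected cutting equations hold with the same coefficients.

\section{Conclusions}
\label{concl}

We have given the threshold decomposition of an arbitrary diagram. Its purely virtual part is generated by the recursion (\ref{prec}), and its coefficients by (\ref{aexpl}) and (\ref{crec}). The fakeon projection is a finite combination of covariant cut diagrams and satisfies the optical theorem to all orders. At one loop the coefficients are known in closed form for any number of legs.

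We have also found all the proper decompositions. They differ because a linear relation among an odd number of physical denominators turns a sum of principal values into a product of delta functions. Such relations are absent from the examples of \cite{A21,A22,MP}, and appear at two loops. From that order on, a fakeon prescription requires a choice of the parameters $b$. The choice that sets all of them to zero, and so averages uniformly over the single thresholds in (\ref{prec}), is always available. We do not know a physical principle that singles it out.

Our results concern real frequencies and independent external momenta at the vertices. We have not studied how the parameters affect thick fakeons, the limits of coinciding thresholds, or the infrared limits of massless fields.

\end{document}
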